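\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sn}{\operatorname{sn}}

\begin{document}

\begin{center}
{\large\bf The modulational instability threshold for BBM wave trains\\ of arbitrary amplitude}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.6cm}

\begin{abstract}
Slow modulations of the periodic waves of the Benjamin--Bona--Mahony (BBM) equation are studied with no restriction on the amplitude. For weak waves the nonlinear Schr\"odinger reduction predicts instability when the wave number exceeds $\sqrt3$. It is proved here that every elliptic modulus $m\in(0,1)$ has exactly one critical wave number $k_*(m)$, given by an explicit formula. Below it the Whitham system is strictly hyperbolic and the spectrum near the origin is imaginary. Above it two characteristic speeds are complex and the wave is spectrally unstable. The threshold is an analytic curve which joins the value $\sqrt3$ to the critical solitary wave, and $k_*(m)\to0$ as $m\to1$. Hence there are unstable wave trains at every wave number, including the whole defocusing range. For $m$ close to $0$ or to $1$, the condition $k\le k_*(m)$ is shown to be necessary and sufficient for spectral stability with respect to all Floquet exponents.
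\end{abstract}

\section{Introduction}

A weak wave train in a dispersive medium has an envelope which obeys a nonlinear Schr\"odinger (NLS) equation. When this equation is focusing, side bands grow and the train breaks into groups. For long waves described by the KdV equation the envelope equation is always defocusing. The BBM equation \cite{bbm} behaves differently. Marin and Carstea \cite{mc} derived its NLS reduction and found that it becomes focusing when the normalised wave number satisfies $k>\sqrt3$, which makes rogue waves possible. The same threshold was obtained rigorously, for sufficiently small waves, by Hur and Pandey \cite{hp}. Spectral stability of small waves was studied in \cite{har,hp}, and the small amplitude criterion has recently been extended to a class of Boussinesq systems \cite{ffy}. The passage from linear to nonlinear instability is treated in \cite{jll}.

Less is known at finite amplitude, where the envelope equation has to be replaced by the Whitham system \cite{whi}. Johnson \cite{joh} expressed modulational stability of periodic BBM waves through the discriminant of a cubic, and determined its sign in a solitary wave limit. The modulation equations were studied in \cite{gs}. The work closest to the present one is that of Gavrilyuk, Lin and Shyue \cite{gls}, who computed a boundary between the hyperbolic and elliptic regions and observed that it starts from $k=\sqrt3$. As far as we know, it has not been proved that there is only one transition, and the sign of Johnson's discriminant has not been determined over the whole family of waves.

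In this paper we settle both questions. The cubic turns out to be the resolvent of an explicit quartic polynomial $Q(\nu)$. This quartic is a convex quadratic function of $k^2$, it is negative at $k=0$, and it is concave in $\nu$ as soon as it has a real root. These three facts give a single threshold $k_*(m)$ at every amplitude. We then find its two ends and show that near both of them no instability, of any wavelength, occurs before the threshold is reached. For intermediate $m$ and $k\le k_*(m)$ we do not decide whether the spectrum far from the origin is imaginary.

The plan is the following. In Section 2 the linearised equation and the Whitham system are reduced to the same pair of quadratic forms. The threshold is obtained in Section 3 (Theorem 1), and its harmonic and solitary wave limits in Section 4 (Theorem 2). Section 5 deals with arbitrary Floquet exponents (Theorem 3).

\section{From BBM equation to a quartic polynomial}

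The equation of \cite{mc} is $V_{t'}+bV_{x'}+VV_{x'}-aV_{x'x't'}=0$, with $a>0$. Putting $u=b+V$, $x=x'/\sqrt a$, $t=t'/\sqrt a$, we obtain
\begin{equation}\label{bbm}
u_t+uu_x-u_{xxt}=0 .
\end{equation}
A wave number $k$ in (\ref{bbm}) corresponds to $k/\sqrt a$ in the original variables.

A smooth nonconstant periodic wave $U(x-ct)$ has $c\neq0$ and satisfies $cU''-cU+U^2/2=\mathcal A$. Let $\rho>0$ be the root mean square of $U/c-1$, and write
$$U=c\,(1+\rho\,\psi(y)),\qquad y=\sqrt\rho\,(x-ct).$$
Then
\begin{equation}\label{prof}
\psi''=\tfrac12(1-\psi^2),\qquad \psi'^2=\tfrac13(2g+3\psi-\psi^3),\qquad |g|<1 .
\end{equation}
The roots of the cubic satisfy $-2<\psi_3<-1<\psi_-<1<\psi_+<2$ and have zero sum. Up to a translation,
$$\psi=\frac1\mu\Big(3\dn^2\Big(\frac{y}{2\sqrt\mu},m\Big)-2+m\Big),\qquad \mu=\sqrt{1-m+m^2},\qquad 0<m<1 .$$
In terms of the complete elliptic integrals $K(m)$ and $E(m)$, the period of $\psi$, its mean and the constant $g$ are
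\begin{equation}\label{ell}
T=4K\sqrt\mu,\qquad \eta=\frac{3E/K-2+m}{\mu},\qquad g=\frac{(1+m)(2m-1)(2-m)}{2\mu^3}.
\end{equation}
The wave number of $U$ is $k=2\pi\sqrt\rho/T$. So the waves are parametrised by $(m,k,c)$, or equivalently by $(m,\rho,c)$.

We denote by $\av{\cdot}$ the mean over a period, taken along a line $\operatorname{Im}y={\rm const}\ne0$ close to the real axis. On such a line $\psi'$ does not vanish. For an integrand without real poles this is the usual mean. Averaging (\ref{prof}), and also $\psi$ times its first equation, we get
\begin{equation}\label{gam}
\av{\psi^2}=1,\qquad \Gamma:=\av{\psi'^2}=\tfrac25(g+\eta)>0,\qquad |\eta|<1 .
\end{equation}

\subsection{Linearised equation}

A perturbation $e^{c\rho^{3/2}\lambda t}v(y)$ obeys
\begin{equation}\label{lin}
\lambda(v-\rho v'')=(Lv)',\qquad L=-\partial_y^2-\psi .
\end{equation}
The spectrum in $L^2(\mathbb R)$ consists of those $\lambda$ for which (\ref{lin}) has a nonzero solution with $v(y+T)=e^{i\theta}v(y)$, $\theta$ real \cite{gar,joh}. For fixed $\theta$ these $\lambda$ form a discrete set, which is invariant under $\lambda\to-\bar\lambda$ because $\psi$ is even. The wave is called {\it spectrally stable} if the whole spectrum is imaginary.

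For $\lambda\ne0$ the substitution $v=w'$, whose inverse is $w=\lambda^{-1}Lv+\rho v'$, turns (\ref{lin}) into
\begin{equation}\label{weq}
w'''-\rho\lambda w''+\psi w'+\lambda w=0 .
\end{equation}
On the shifted line we put $z=w'/\psi'$ and $G=-\psi'^2z'/\lambda$. Since $\psi'''=-\psi\psi'$, equation (\ref{weq}) gives $G'=\psi'(w-\rho w'')$, and so
$$\big(G+\tfrac12\rho\psi'^2z\big)'=\psi'w+\tfrac12\rho\lambda G .$$
We collect the three unknowns in a quadratic polynomial of an auxiliary variable $s$,
$$q(s)=G+\tfrac12\rho\psi'^2z+w\,(s-\psi)+\tfrac12z\,(s-\psi)^2 .$$
Then
\begin{equation}\label{qeq}
\partial_yq(s)=-\lambda\,\frac{(s-\psi)^2-\rho\psi'^2}{2\psi'^2}\,\ell(q),\qquad \ell(q):=q(\psi)-\tfrac12\rho\psi'^2q_{ss}=G .
\end{equation}
The change of variables is invertible and periodic. Hence the monodromy matrix $M(\lambda)$ of (\ref{qeq}) has the Floquet multipliers of (\ref{lin}) as its eigenvalues when $\lambda\neq0$. It is entire in $\lambda$, and $M(0)=I$.

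On polynomials of degree at most two we introduce the symmetric forms
$$B(q,\tilde q)=q_s\tilde q_s-q\tilde q_{ss}-q_{ss}\tilde q,\qquad H(q,\tilde q)=\av{\frac{\ell(q)\ell(\tilde q)}{\psi'^2}} .$$
The first is independent of $s$, and $B(q,q)$ is the discriminant of $q$. It has two positive squares and one negative square. Because $B(q,(\cdot-s)^2)=-2q(s)$, equation (\ref{qeq}) says that $B(\partial_yq,\tilde q)=\lambda\,\ell(q)\ell(\tilde q)/\psi'^2$ for every $\tilde q$. Therefore
\begin{equation}\label{mono}
M(\lambda)=I+\lambda TN+O(\lambda^2),\qquad N=B^{-1}H .
\end{equation}
Let $\sigma_1,\sigma_2,\sigma_3$ be the eigenvalues of $N$, and let $p(\sigma)=\prod_j(\sigma-\sigma_j)$. Abel's formula for (\ref{weq}) gives $\det M=e^{\rho\lambda T}$, so
\begin{equation}\label{trace}
\sigma_1+\sigma_2+\sigma_3=\rho .
\end{equation}

\subsection{Whitham system}

The same matrix governs the modulation equations. We use their description by the action, as in \cite{whi,bnr,joh}. By the symmetry $(u,t)\to(-u,-t)$ we may take $c>0$. Write
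$$\tfrac12cU'^2=\mathcal F(U):=\mathcal E+\mathcal AU+\tfrac12cU^2-\tfrac16U^3,\qquad W(\mathcal E,\mathcal A,c)=\oint\sqrt{2c\mathcal F}\,dU .$$
If $\Lambda=2\pi/k$ and $\mathcal P=\frac12\av{U^2+U'^2}$, then $\nabla W=\Lambda\,(1,\av U,\mathcal P)$. The Whitham system consists of $k_t+(ck)_x=0$ and of the averages of
$$u_t+\big(\tfrac12u^2-u_{xt}\big)_x=0,\qquad \tfrac12(u^2+u_x^2)_t+\big(\tfrac13u^3-uu_{xt}\big)_x=0 .$$
By the profile equation the averaged fluxes are $c\av U+\mathcal A$ and $c\mathcal P-\mathcal E$. So the system reads
$$(\partial_t+c\,\partial_x)\nabla W=\Lambda\,(c_x,-\mathcal A_x,\mathcal E_x).$$
We identify a variation of the parameters with the polynomial $q(U)=\delta\mathcal E+\delta\mathcal A\,U+\frac12\delta c\,U^2$. Differentiation under the contour integral gives
$$\delta^2W=-\oint\frac{(cq-\delta c\,\mathcal F)^2}{(2c\mathcal F)^{3/2}}\,dU=-\frac\Lambda c\av{\frac{(q-\frac12\delta c\,U'^2)^2}{U'^2}} .$$
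In the variable $s=(U/c-1)/\rho$ this equals $-\Lambda H(q,q)/(c^3\rho^3)$. The quadratic form belonging to the right side of the system is $\Lambda(2\delta\mathcal E\,\delta c-\delta\mathcal A^2)=-\Lambda B(q,q)/(c^2\rho^2)$. Thus the characteristic speeds are
\begin{equation}\label{speeds}
c_j=c\Big(1-\frac\rho{\sigma_j}\Big),\qquad \sigma_j\neq0 .
\end{equation}

\subsection{Explicit coefficients}

For a polynomial $f$, the mean of the derivative of $f(\psi)/\psi'$ vanishes, that is
\begin{equation}\label{parts}
\av{\frac{(\psi^2-1)f(\psi)}{\psi'^2}}=-2\av{f'(\psi)} .
\end{equation}
Multiply $3\psi'^2=2g+2\psi-\psi(\psi^2-1)$ by $(\psi\pm1)/\psi'^2$, average, and use (\ref{parts}). The result is
$$\av{\frac{\psi+1}{\psi'^2}}=\frac\beta2,\qquad \av{\frac{\psi-1}{\psi'^2}}=\frac\alpha2,\qquad\text{where}\quad \alpha=\frac{1+\eta}{1-g},\quad \beta=\frac{1-\eta}{1+g}.$$
From (\ref{gam}) we have
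\begin{equation}\label{ab}
0<\beta<1<\alpha,\qquad \frac{\alpha\beta}{\alpha-\beta}=\frac{1-\eta^2}{5\Gamma}.
\end{equation}
Using $(\psi\pm1)^2=(\psi^2-1)\pm2(\psi\pm1)$ and (\ref{parts}) again, we find in the basis $s+1,\ s-1,\ s^2-1$
\begin{equation}\label{HB}
H=\begin{pmatrix}\beta&0&-2-\rho(1+\eta)\\ 0&-\alpha&-2+\rho(1-\eta)\\ -2-\rho(1+\eta)&-2+\rho(1-\eta)&\rho^2\Gamma-4\eta\end{pmatrix},\qquad
B=\begin{pmatrix}1&1&-2\\1&1&2\\-2&2&4\end{pmatrix},
\end{equation}
and $16\,p(\sigma)=\det(H-\sigma B)$.

The cone $B(q,q)=0$ consists of the constants and of the multiples of
\begin{equation}\label{square}
(s-\nu)^2=(s^2-1)+\tfrac12(\nu-1)^2(s+1)-\tfrac12(\nu+1)^2(s-1).
\end{equation}
On the constants $H$ is negative, since $H(1,1)=(\beta-\alpha)/4$. On (\ref{square}) it takes the value
\begin{equation}\label{Q}
Q(\nu)=Q_0(\nu)-2\rho\,Q_1(\nu)+\rho^2\Gamma,
\end{equation}
where
$$Q_0=\av{\frac{(\psi-\nu)^4}{\psi'^2}}=-\frac\alpha4(\nu+1)^4+\frac\beta4(\nu-1)^4+8\nu-4\eta,\qquad Q_1=\av{(\psi-\nu)^2}=\nu^2-2\eta\nu+1 .$$
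The quantities $Q_0$, $Q_1$ and $\Gamma$ depend on the wave only through $m$.

\section{Modulational instability at arbitrary amplitude}

\subsection{Real roots of the quartic}

We first show that $Q_0(\nu)<0$ for every real $\nu$. Put $D(s)=(\psi_+-s)(s-\psi_-)$, $\Delta=\psi_+-\psi_-$ and $\varphi=\sqrt3\,\psi'/\sqrt{\psi-\psi_3}$. The function $\varphi$ is periodic and $\varphi^2=D(\psi)$. Since $D_s^2+4D=\Delta^2$, we have
$$\Big(\frac{D_s(\psi)}{\varphi}\Big)'=-\frac{\Delta^2\psi'}{2\varphi^3},\qquad \varphi'=\frac{D_s(\psi)\psi'}{2\varphi}.$$
For $f$ analytic near $[\psi_-,\psi_+]$, two integrations by parts therefore give
$$\av{\frac{f(\psi)\psi'}{\varphi^3}}=-\frac4{\Delta^2}\av{f''(\psi)\,\psi'\varphi}.$$
With $f(s)=(s-\nu)^4(s-\psi_3)^{-3/2}$ this becomes
\begin{equation}\label{Q0}
Q_0(\nu)=-\frac{27}{\Delta^2}\av{\frac{\psi'^2(\psi-\nu)^2}{(\psi-\psi_3)^4}\Big(4(\psi+\nu-2\psi_3)^2+(\psi-\nu)^2\Big)} .
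\end{equation}
The last integrand has no real poles and is nonnegative on the real axis. Hence $Q_0<0$.

It follows that, for fixed $\nu$, the quadratic function (\ref{Q}) of $\rho$ has exactly one positive root. It is negative before this root and positive after it. The root tends to infinity with $|\nu|$, so we can define
\begin{equation}\label{thr}
\boxed{\ \rho_*(m)=\min_{\nu\in\mathbb R}\frac{Q_1(\nu)+\sqrt{Q_1(\nu)^2-\Gamma Q_0(\nu)}}{\Gamma},\qquad k_*(m)=\frac{\pi\sqrt{\rho_*(m)}}{2K\sqrt\mu}\ }
\end{equation}
The conditions $\rho<\rho_*$ and $k<k_*$ are equivalent. Since $Q_1\ge1-\eta^2$, we have
\begin{equation}\label{low}
\rho_*>\frac{2(1-\eta^2)}{\Gamma}.
\end{equation}
On the other hand, the maximum over $\nu$ of $\beta(\nu-1)^2-\alpha(\nu+1)^2$ is $4\alpha\beta/(\alpha-\beta)$. By (\ref{ab}),
\begin{equation}\label{conc}
Q''(\nu)=3\beta(\nu-1)^2-3\alpha(\nu+1)^2-4\rho\ \le\ 4\Big(\frac{3(1-\eta^2)}{5\Gamma}-\rho\Big).
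\end{equation}
Comparing with (\ref{low}), we see that $Q''<0$ on the whole line whenever $\rho\ge\rho_*$. So there are only three possibilities:
\begin{itemize}
\item if $\rho<\rho_*$, then $Q<0$ on $\mathbb R$;
\item if $\rho=\rho_*$, then $Q\le0$ and $Q$ has one real root, which is double;
\item if $\rho>\rho_*$, then $Q$ has two simple real roots and two nonreal roots.
\end{itemize}
At the double root $Q_{\nu\nu}<0$ and $Q_\rho>0$. The implicit function theorem, applied to $Q=Q_\nu=0$, shows that $\rho_*$ is a real analytic function of $m$.

\subsection{Characteristic speeds}

Let $\rho>\rho_*$. In the complex projective plane the conics $H=0$ and $B=0$ meet in four distinct points, given by the roots of $Q$. The pencil $H-\sigma B$ then has exactly three singular members, namely the three pairs of lines through these points. In other words $p$ is the resolvent cubic of $Q$. Two of the points are real and two are conjugate. So complex conjugation fixes one pair of lines and exchanges the other two. Hence {\it one $\sigma_j$ is real and the other two are nonreal and conjugate.}

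Let now $\rho<\rho_*$, so that $H$ is negative on the real cone $B=0$ outside the origin. By Finsler's lemma \cite{fin}, this implies that $H-\sigma_0B$ is negative definite for some real $\sigma_0$. The two forms can thus be diagonalised together, as
$$B={\rm diag}(-1,1,1),\qquad H={\rm diag}(-\sigma_1,\sigma_2,\sigma_3),\qquad \sigma_1>\sigma_0>\sigma_2\ge\sigma_3 .$$
By (\ref{trace}), $\sigma_1>0$. We are going to show that $H$ has one positive and two negative squares, which gives
\begin{equation}\label{order}
\sigma_1>\sigma_2>0>\sigma_3 .
\end{equation}

For $q=(s^2-1)+x_1(s+1)+x_2(s-1)$, completing the squares in (\ref{HB}) gives
$$H(q,q)=S+\beta(x_1-x_1^*)^2-\alpha(x_2-x_2^*)^2,\qquad x_1^*=\frac{2+\rho(1+\eta)}\beta,\quad x_2^*=\frac{\rho(1-\eta)-2}\alpha,$$
with a constant $S$. We need $S<0$. If $x_2^*\le0$, we choose $\nu$ in (\ref{square}) so that $x_2=x_2^*$, and then $S\le Q(\nu)<0$. If $x_2^*>0$, we choose $\nu=-1$. Since $\beta<1$,
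$$0>Q(-1)=S+\frac{(2-2\beta+\rho(1+\eta))^2}{\beta}-\frac{(\rho(1-\eta)-2)^2}{\alpha}\ge S+\rho^2\Big(\frac{(1+\eta)^2}\beta-\frac{(1-\eta)^2}\alpha\Big).$$
It remains to check that the last bracket is nonnegative, that is
\begin{equation}\label{ineq}
\Big(\frac{1+\eta}{1-\eta}\Big)^3\ge\frac{1-g}{1+g}.
\end{equation}
Put $r=-\psi_3\in(1,2)$, so that $2g=3r-r^3$, and let $\tau=\sqrt{(r-1)/(r+1)}<1/\sqrt3$. A shift of the argument by $K$ turns $\dn$ into $\sqrt{1-m}/\dn$. Hence the mean of $\dn^2$ is at least $\sqrt{1-m}$, which can be written as
$$\eta+r\ge\sqrt{(\psi_+-\psi_3)(\psi_--\psi_3)}=\sqrt{3(r^2-1)} .$$
Consequently
$$\frac{1+\eta}{1-\eta}\ge\frac{\tau(\sqrt3-\tau)}{1-\sqrt3\,\tau},\qquad\text{while}\qquad \frac{1-g}{1+g}=\frac{\tau^4(3-\tau^2)}{1-3\tau^2}.$$
So (\ref{ineq}) follows from
$$(\sqrt3-\tau)^2(1+\sqrt3\,\tau)\ \ge\ \tfrac43\ \ge\ \tau(\sqrt3+\tau)(1-\sqrt3\,\tau)^2 ,$$
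which is clear for $0<\tau<1/\sqrt3$. This proves (\ref{order}).

At $\rho=\rho_*$ the $\sigma_j$ are real by continuity. They cannot be distinct, because they would then remain real for slightly larger $\rho$.

\subsection{Spectrum near the origin}

For $\rho\ne\rho_*$ the $\sigma_j$ are distinct. By (\ref{mono}) the multipliers are then analytic near $\lambda=0$, and equal to $1+\lambda T\sigma_j+O(\lambda^2)$. Each nonzero $\sigma_j$ gives a branch of spectrum
\begin{equation}\label{branch}
\lambda_j(\theta)=\frac{i\theta}{T\sigma_j}+O(\theta^2).
\end{equation}
For $\rho>\rho_*$ two branches leave the imaginary axis, one on each side. For $\rho<\rho_*$ the three branches contain all the spectrum near $0$. Their mutual distances are of order $|\theta|$, while their real parts are $O(\theta^2)$. The symmetry $\lambda\to-\bar\lambda$ must therefore fix each of them. Together with (\ref{speeds}), we have proved the following.

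\medskip
\noindent{\bf Theorem 1.} {\it Consider a periodic wave of (\ref{bbm}) with modulus $m\in(0,1)$, wave number $k>0$ and any speed $c\ne0$. Let $k_*(m)$ be the real analytic function (\ref{thr}).
\begin{enumerate}
\item If $k<k_*(m)$, the Whitham system has three distinct real characteristic speeds, and the spectrum in a neighbourhood of the origin is imaginary.
\item If $k=k_*(m)$, the roots of $p$ are real and not all distinct.
\item If $k>k_*(m)$, two characteristic speeds are nonreal, and the wave is spectrally unstable for all sufficiently small Floquet exponents $\theta\neq0$.
\end{enumerate}}

\medskip
\noindent{\bf Remarks:}
\begin{itemize}
\item The number $\rho_*(m)$ is the only positive zero of the discriminant of $\det(H-\sigma B)$. It is thus an algebraic function of $m$ and $E/K$.
\item Above the threshold, a side band of small wave number $\kappa$ grows at the rate $|\kappa\operatorname{Im}c_j|+O(\kappa^2)$, where $c_j$ is a nonreal speed (\ref{speeds}).
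\end{itemize}

\section{Harmonic and solitary wave limits}

We begin with a bound valid for all $m$. In (\ref{Q}) take $\nu=\psi_-$, and use $2g=\psi_-^3-3\psi_-$. This means that $2(1\mp g)=(2\mp\psi_-)(\psi_-\pm1)^2$. Substitution gives
$$Q_0(\psi_-)=-\frac{45\,\Gamma}{4-\psi_-^2}>-15\,\Gamma,\qquad 5\Gamma-Q_1(\psi_-)=(1+\psi_-)\av{(1-\psi_-)^2-(\psi-1)^2}.$$
The last mean is positive, since $\psi_++\psi_-<2$ implies $|\psi-1|\le1-\psi_-$. Hence $Q(\psi_-)>\Gamma(\rho^2-10\rho-15)$, and so
$$\rho_*(m)<\rho_\infty:=5+2\sqrt{10}.$$
We now consider the two ends of the family.

\begin{enumerate}
\item {\it Harmonic limit, $m\to0$.} Here $T\to2\pi$, $\psi_3\to-2$ and $\psi=1+\delta\cos(2\pi y/T)+O(\delta^2)$, with $\delta=\Delta/2\to0$. Put $\nu=1+\delta x$. From (\ref{Q0}) and the definitions of $Q_1$ and $\Gamma$,
$$\frac{Q_0}{\delta^2}\to-\frac32-6x^2,\qquad \frac{Q_1}{\delta^2}\to\frac12+x^2,\qquad \frac\Gamma{\delta^2}\to\frac12,\qquad \frac{1-\eta^2}{\Gamma}\to1 .$$
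So $Q/\delta^2\to\frac12(\rho-3)(\rho+1)-(6+2\rho)x^2$, locally uniformly in $x$. For fixed $\rho>3/5$ and small $m$, the function $Q$ is concave by (\ref{conc}). The maximum of $Q/\delta^2$ therefore converges to $\frac12(\rho-3)(\rho+1)$. It follows that $\rho_*\to3$ and $k_*\to\sqrt3$.

\item {\it Solitary wave limit, $m\to1$.} Put $\varepsilon=1+\eta$. From (\ref{ell}) and $1-m\sim16e^{-2K}$ we have $T\varepsilon\to12$ and $1-g\asymp(1-m)^2\asymp e^{-T}$. Thus
\begin{equation}\label{long}
\alpha\asymp\frac{e^T}T,\qquad \beta=1-\frac\varepsilon2+O(e^{-T}),\qquad \Gamma=\frac{2\varepsilon}5+O(e^{-T}).
\end{equation}
This gives $Q(-1)=\frac25\varepsilon(\rho^2-10\rho-15)+O(e^{-T})$ and $Q'(-1)=O(\varepsilon)$. Moreover
$$Q(-1+x)=Q(-1)+Q'(-1)x+(6\beta-2\rho)x^2-2\beta x^3-\tfrac14(\alpha-\beta)x^4 .$$
If $\rho\ge4$ and $\alpha-\beta\ge4$, the last three terms add up to at most $-x^2$. Then $\max Q\le Q(-1)+O(\varepsilon^2)$. For fixed $\rho\in[4,\rho_\infty)$ this is negative when $m$ is close to $1$. Hence $\rho_*\to\rho_\infty$.
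\end{enumerate}

\noindent{\bf Theorem 2.} {\it For every $m\in(0,1)$,
$$\frac{5(1-\eta^2)}{g+\eta}<\rho_*(m)<5+2\sqrt{10}.$$
As $m\to0$ one has $k_*(m)\to\sqrt3$. As $m\to1$ one has $\rho_*(m)\to5+2\sqrt{10}$ and $k_*(m)\sim\pi\sqrt{5+2\sqrt{10}}\,/(2K)\to0$.}

\medskip
\noindent{\bf Remarks:}
\begin{itemize}
\item The first limit is the focusing condition of \cite{mc,hp}. The second shows that this condition is not necessary for instability. For {\it any} fixed $k>0$, all waves of wave number $k$ with $m$ close enough to $1$ are modulationally unstable.
\item Every periodic wave for which the root mean square of $U/c-1$ is at least $5+2\sqrt{10}$ is unstable.
\item At $m=1$ the wave is a solitary wave on the level $U_\infty=c(1-\rho)$. For fixed $U_\infty$, its momentum relative to this level is proportional to $\rho^{3/2}(5+\rho)/(\rho-1)^2$. This is stationary at $\rho=\rho_\infty$, where $c/U_\infty=(2-\sqrt{10})/12$. So the threshold ends at the critical negative solitary wave, whose existence is known from \cite{kn}. A link between solitary wave stability and the modulations of long waves was found in \cite{joh}; see also \cite{bmr}.
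\end{itemize}

\section{Stability for all Floquet exponents}

We now show that near both ends of the family the whole spectrum is imaginary for $k\le k_*(m)$. The proof is a count of negative directions of Krein type, as in \cite{hk}.

Fix $\theta\in(0,2\pi)$ and consider functions with $v(y+T)=e^{i\theta}v(y)$. Let $J$ be the self-adjoint operator which multiplies the Fourier mode $e^{iPy}$ by $\rho P+1/P$. For $\lambda=i\omega$, equation (\ref{lin}) is $Lv=\omega Jv$. For real $\omega$, denote by $\gamma_1\le\gamma_2\le\dots$ the eigenvalues $\gamma_j(\omega,\theta)$ of $L-\omega J$. Complex conjugation gives $\gamma_j(-\omega,\theta)=\gamma_j(\omega,2\pi-\theta)$.

In the variable $y/(2\sqrt\mu)$, the operator $4\mu L$ is the Lam\'e operator $-\partial^2+12m\sn^2-4(1+m)$. The first three periodic eigenvalues of $L$ are therefore \cite{ince}
$$\frac{m-2-2\sqrt{1-m+4m^2}}{4\mu}\ <\ 0\ <\ \gamma_\dagger:=\frac{m-2+2\sqrt{1-m+4m^2}}{4\mu},$$
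the second one being $0$. By the band structure of Hill's equation \cite{mw},
\begin{equation}\label{index}
\gamma_2(0,\theta)<0,\qquad \gamma_3(0,\theta)\ge\gamma_\dagger>0\qquad(0<\theta<2\pi).
\end{equation}
We claim that the wave is spectrally stable under the following condition:
\begin{equation}\label{crit}
\text{for each }\theta\in(0,2\pi)\text{ there is }\omega>0\text{ such that }\gamma_2(\omega,\theta)\ge0 .
\end{equation}
Indeed, let $\omega_+$ be the first positive zero of $\gamma_2(\cdot,\theta)$. Just to the left of $\omega_+$, $\gamma_2$ coincides with an analytic eigenvalue branch \cite{kato}. Let $v_+$ be the normalised eigenfunction of this branch at $\omega_+$. The derivative of the branch there is $-(Jv_+,v_+)$, and it is nonnegative. So $(Lv_+,v_+)=\omega_+(Jv_+,v_+)\le0$. By the symmetry there are also $\omega_-<0$ and $v_-$ with $Lv_-=\omega_-Jv_-$ and $(Lv_-,v_-)\le0$.

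Suppose that $Lv=\omega Jv$ with $\omega$ nonreal and $v\neq0$. Then $(Lv,v)=0$. The functions $v,v_+,v_-$ belong to three different eigenvalues, so they are independent and orthogonal for the form of $L$. This form is then nonpositive on a space of dimension three, which contradicts (\ref{index}). Finally, an unstable eigenvalue at $\theta=0$ would persist for small $\theta\ne0$. The claim is proved.

\subsection{Waves of small modulus}

We rescale the period to $2\pi$, and put $\xi=\theta/2\pi$ and $\chi=k^2$. After multiplying the operator and $\omega$ by positive constants, $L-\omega J$ becomes
$$A={\rm diag}\Big(P^2-\omega\Big(\chi P+\frac1P\Big)\Big)-\tilde\psi,\qquad P=n+\xi,\quad n\in\mathbb Z .$$
Here $\tilde\psi=(T/2\pi)^2\psi$ has the Stokes expansion
$$\tilde\psi=1+\delta\cos y+\frac{\delta^2}{24}(2\cos2y-1)+O(\delta^3),$$
which is analytic in an amplitude $\delta$ tending to $0$ with $m$. We assume $\chi\le k_*^2$, and recall that $k_*^2\to3$.

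\medskip
\noindent{\it Small $\xi$.} Put $\omega=\xi/\sigma$, with $\sigma$ near $(1+\chi)/2$. Then $A$ is analytic at $\xi=0$. At $\xi=\delta=0$ it is diagonal. Its entries are $-1-1/\sigma$ for $n=0$, zero for $n=\pm1$, and at least $3$ otherwise. For small $\xi$ and $\delta$, the block $n\ne\pm1$ is therefore invertible and has one negative eigenvalue. So $\gamma_2\ge0$ exactly when the Schur complement on the modes $n=\pm1$ is nonnegative. By the symmetry $(n,\xi)\to(-n,-\xi)$, this complement is
$$\begin{pmatrix}X+\xi d&Y\\ Y&X-\xi d\end{pmatrix},$$
where $X,Y,d$ are real analytic in $(\xi^2,\delta,\sigma,\chi)$. At $\delta=0$ we have $Y=0$ and
$$d=2-\frac1\sigma\Big(\chi+\frac1{1-\xi^2}\Big),\qquad X=\xi^2-\frac{\xi^2}\sigma\Big(\chi-\frac1{1-\xi^2}\Big).$$
Since $\partial_\sigma d\ne0$, we may use $d$ as a variable in place of $\sigma$.

At $\xi=0$ the odd function $\tilde\psi'$ lies in the kernel of $A$, so $X=Y$ there. We can thus write $X-Y=\xi^2F$ with $F$ analytic, and
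$$F=\frac{3-\chi(1-\xi^2)}{1+\chi(1-\xi^2)}\qquad\text{at }\delta=d=0 .$$
Also $Y=\delta^2Y_0$ with $Y_0$ analytic. To leading order $Y$ comes from the second harmonic of $\tilde\psi$ and from the coupling through $n=0$. At $\xi=\delta=d=0$ this gives
$$Y_0=-\frac1{24}+\frac{\sigma}{4(1+\sigma)}=\frac{3+5\chi}{24(3+\chi)}>0 .$$
The determinant of the complement is $\xi^2(2YF+\xi^2F^2-d^2)$. Hence the complement is nonnegative as soon as
\begin{equation}\label{psd}
F\ge0,\qquad 2YF\ge d^2 .
\end{equation}

At $\xi=\delta=d=0$ and $\chi=3$ we have $F=0$ and $\partial F/\partial(\xi^2)>0$. So there is a neighbourhood of this point in which $F$ and $Y_0F$ both increase with $\xi^2$. We fix $\chi_0<3$ inside this neighbourhood. For $\chi\le\chi_0$ we take $d=0$, and (\ref{psd}) holds for small $\xi$ and $\delta$.

Let $\chi_0\le\chi\le k_*^2$. At $\xi=0$ the equation $d^2=2\delta^2Y_0F$ has a complex root $d_0=O(\delta)$, by Rouch\'e's theorem. Let $\sigma$ be the corresponding value. By Hurwitz's theorem, $d_0$ is a limit of zeros of the determinant as $\xi\to0$. These zeros are points of the spectrum, so (\ref{mono}) shows that $(T/2\pi)^2\sigma$ is an eigenvalue of $N$. By Theorem 1 it is real, and so is $d_0$. Thus (\ref{psd}) holds at $\xi=0$ with $d=d_0$. By monotonicity it holds with the same $d$ for $\xi>0$.

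We have obtained (\ref{crit}) for $0<\xi\le\xi_0$, where $\xi_0>0$ is independent of $\chi$ and of the small amplitude $\delta$.

\medskip
\noindent{\it The range $\xi_0\le\xi<1$.} For small $m$ we have $\chi\le3+\xi_0^2$. At $\delta=0$ the entries of $A$ are
$$\Big(\chi P+\frac1P\Big)\big(\Omega(P)-\omega\big),\qquad \Omega(P)=\frac{P(P^2-1)}{1+\chi P^2}.$$
The function $\Omega$ is odd, nonnegative on $[-1,0]$ and increasing on $[1,\infty)$. In addition
$$\Omega(\xi+1)-\Omega(\xi-1)=\frac{2\xi^2\,(3-\chi(1-\xi^2))}{(1+\chi(1+\xi)^2)(1+\chi(1-\xi)^2)},$$
which has a positive lower bound in our range. We take $\omega=\frac12(\Omega(\xi+1)+\Omega(\xi-1))$. Then all the entries with $n\ne0$ have a positive lower bound, uniformly in $\xi$ and $\chi$. Since $\tilde\psi-1=O(\delta)$ in the supremum norm, $A$ remains positive on the span of these modes for small $\delta$. This span has codimension one, so $\gamma_2>0$. The proof of (\ref{crit}) for small $m$ is complete.

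\subsection{Long waves}

Let $m$ be close to $1$ and $0<\rho\le\rho_*<12$. All the estimates below are uniform in $\rho$ and $\theta$. By (\ref{order}) and continuity, $\sigma_1\ge\sigma_2\ge0\ge\sigma_3$. By (\ref{trace}), $|\sigma_3|\le2\sigma_1$. From (\ref{HB}) and (\ref{long}),
$$16\,p(\beta)=\alpha\,(2-2\beta+\rho\varepsilon)^2+O(1)\gtrsim e^T/T^3 .$$
Therefore
\begin{equation}\label{big}
\sigma_1\gtrsim e^{T/3}/T,\qquad\text{and so}\qquad e^T=o(\sigma_1^4).
\end{equation}

Put $\zeta=\lambda T$. By (\ref{mono}) and (\ref{trace}),
$$\tr M=2+e^{\rho\zeta}+\zeta^2f(\zeta),\qquad f(\zeta)=f_0-f_1\zeta+\dots,$$
where $f$ is entire and has real Taylor coefficients. Write (\ref{weq}) as a first order system. For $\lambda=0$ and $\psi=-1$ its matrix has the simple eigenvalues $0,\pm1$. Moreover $\int_0^T|\psi+1|\,dy=T\varepsilon$ is bounded. Gronwall's inequality then gives $\tr M=O(e^T)$ for $|\zeta|\le2$. By Cauchy's estimates, $f_0$ and $f_1$ are $O(e^T)$, and for real $|h|\le1$
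\begin{equation}\label{fexp}
\operatorname{Re}f(ih)=f_0+O(e^Th^2),\qquad \operatorname{Im}f(ih)=-f_1h+O(e^T|h|^3).
\end{equation}

Equation (\ref{weq}) is invariant under $(y,\lambda)\to(-y,-\lambda)$. So for $\zeta=ih$ the trace of $M^{-1}$ is the conjugate of the trace of $M$, as observed in \cite{joh}. Using also $\det M=e^{i\rho h}$, we obtain $\det(e^{i\theta}-M)=2ie^{i(3\theta+\rho h)/2}\,\mathcal D(h,\theta)$, where
\begin{equation}\label{evans}
\mathcal D(h,\theta)=h^2\operatorname{Im}\big(e^{i\phi}f(ih)\big)-4\sin^2\frac\theta2\,\sin\phi,\qquad \phi=\frac{\theta-\rho h}2 .
\end{equation}
Taking $\theta=\sigma h$ with $h\to0$ and comparing with (\ref{mono}), we find
$$p(\sigma)=(\sigma^2-f_0)(\sigma-\rho)+2f_1 .$$
In particular $\sigma_1^2=O(e^T)$, and $\Pi:=\rho f_0+2f_1=-\sigma_1\sigma_2\sigma_3\ge0$.

Let $0<\theta\le\pi$ and $c_\theta=\cos(\theta/2)$. For a real $\sigma$ with $\sigma_1/2\le|\sigma|\le\sigma_1$ we choose $h=2\sin(\theta/2)/\sigma$. Then
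$$\sin\phi=\tfrac12h(\sigma-\rho c_\theta)+O(\sigma_1|h|^3),\qquad \cos\phi=c_\theta+O(\sigma_1h^2).$$
Inserting these expressions and (\ref{fexp}) in (\ref{evans}) gives
\begin{equation}\label{main}
\frac{2\mathcal D}{h^3}=-p(\sigma)+(1-c_\theta)(\Pi-\rho\sigma^2)+O(e^T\sigma_1h^2).
\end{equation}
We use two values of $\sigma$.

\begin{enumerate}
\item $\sigma=(\sigma_1+\sigma_2)/2$, so that $h>0$. Here $-p(\sigma)\ge\sigma_1(\sigma_1-\sigma_2)^2/8$ and $\Pi=\sigma_1\sigma_2(\sigma_1+\sigma_2-\rho)\ge\sigma_1^2\sigma_2/2$. The first two terms of (\ref{main}) therefore add up to at least $(1-c_\theta)(\sigma_1^3/8-\rho\sigma_1^2)$. Since $1-c_\theta\ge\frac12\sin^2(\theta/2)\ge\sigma_1^2h^2/32$, this is $\gtrsim\sigma_1^5h^2$. By (\ref{big}) it dominates the error, and $\mathcal D>0$.

\item $\sigma=-\sigma_1/2$, so that $h<0$. We have $f_0=-(\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3)\ge\sigma_1^2-2\rho\sigma_1$. The first two terms of (\ref{main}) add up to at most $|\sigma|(\sigma^2+\rho|\sigma|-f_0)\le-\sigma_1^3/3$. The error is $O(e^T/\sigma_1)=o(\sigma_1^3)$, and again $\mathcal D>0$.
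\end{enumerate}

On the other hand $\mathcal D(0,\theta)=-4\sin^3(\theta/2)<0$. Hence $L-\omega J$ has a kernel for some positive and for some negative $\omega$, both with $|\omega|\le2\theta/(T\sigma_1)$. All Fourier modes have $|P|\ge\theta/T$, and $\psi<2$. So for these $\omega$, in the sense of forms,
$$\pm\,\omega J\le\frac C{\sigma_1}(1-\partial_y^2)\le\frac C{\sigma_1}(L+3).$$
Since $\gamma_\dagger\to3/4$ and $\sigma_1\to\infty$, it follows from (\ref{index}) that $\gamma_3(\omega,\theta)>0$. The zero eigenvalue is then $\gamma_1$ or $\gamma_2$, and in either case $\gamma_2\ge0$. By the symmetry, the negative $\omega$ covers $\pi\le\theta<2\pi$. This proves (\ref{crit}) for $m$ close to $1$. Combining both cases with Theorem 1, we arrive at the last result.

\medskip
\noindent{\bf Theorem 3.} {\it There are numbers $0<m_0<m_1<1$ with the following property. A periodic wave of (\ref{bbm}) with modulus $m\in(0,m_0)\cup(m_1,1)$ is spectrally stable in $L^2(\mathbb R)$ if and only if $k\le k_*(m)$.}

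\medskip
\noindent{\bf Remarks:}
\begin{itemize}
\item The numbers $m_0$ and $m_1$ do not depend on $k$ or $c$, and the threshold itself belongs to the stable set. We have not computed them.
\item The factor $(3+5k^2)/(3+k^2)$ in $Y_0$ is the one that appears in the cubic coefficient of the NLS equation of \cite{mc}.
\item For $m_0\le m\le m_1$ the condition $k\le k_*(m)$ is still necessary for spectral stability, by Theorem 1. We expect it to be sufficient as well, but this is not proved here.
\end{itemize}

\end{document}
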